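\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of $W^{4,p}$ solvability]{A short proof of $W^{4,p}$ solvability for the second boundary value problem of the prescribed affine mean curvature and Abreu's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J40, 35B45, 35J96, 53A15}
\keywords{Affine mean curvature equation, Abreu's equation, second boundary value problem, Aleksandrov's maximum principle}

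\begin{abstract}
A theorem of Le states that the second boundary value problem for the prescribed affine mean curvature equation, Abreu's equation and their generalizations has a unique uniformly convex $W^{4,p}$ solution for every right-hand side in $L^p$, $p>n\geq 2$. We give a shorter proof. The main step, an upper bound for the Hessian determinant, follows from Aleksandrov's maximum principle and one integral identity without boundary terms. It needs no comparison functions, boundary curvature integrals or barriers, and a truncation replaces degree theory by Schauder's fixed point theorem. The concavity of the underlying functional is used only for uniqueness.
\end{abstract}
\maketitle

\section{Introduction and the main result}

This paper gives a short proof of the $W^{4,p}$ solvability of the second boundary value problem for the prescribed affine mean curvature equation and its relatives in dimensions $n\geq 2$. Fix a smooth, strictly concave function $G$ on $(0,\infty)$ with $G'>0$, and a bounded, uniformly convex domain $\Omega\subset\R^n$. The unknown is a uniformly convex function $u$ satisfying
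\begin{equation}\label{eq}
U^{ij}w_{ij}=f,\qquad w=G'(\det D^2u)\qquad\text{in }\Omega,
\end{equation}
where $U=(U^{ij})=(\det D^2u)(D^2u)^{-1}$ and repeated indices are summed. Thus $u$ solves a Monge--Amp\`ere equation whose right-hand side is determined by $w$, while $w$ solves the linearization of that equation. In the second boundary value problem both functions receive Dirichlet data:
\begin{equation}\label{bc}
u=\varphi,\qquad w=\psi\qquad\text{on }\p\Omega.
\end{equation}

The model cases are $G(d)=d^\theta/\theta$ with $0<\theta<1/n$, and $G(d)=\log d$. For $\theta=1/(n+2)$, equation \eqref{eq} prescribes the affine mean curvature of the graph of $u$, and Trudinger and Wang \cite{TW05} brought in the conditions \eqref{bc} as a tool for the affine Plateau problem. For $G(d)=\log d$ one obtains Abreu's equation \cite{Ab} from toric K\"ahler geometry.

The $W^{4,p}$ theory developed in four stages.
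\begin{itemize}
\item Trudinger and Wang \cite{TW08} treated bounded $f\leq 0$.
\item Le \cite{Le13} allowed $f\leq 0$ in $L^p$, $p>n$.
\item Chau and Weinkove \cite{CW} removed the sign condition when $f^+$ is bounded or, for $G(d)=d^\theta/\theta$, lies in $L^q$ for some $q>1/\theta$.
\item Le \cite{Le16} settled the case of arbitrary $f\in L^p$, $p>n$. His proof is presented again in the lecture notes \cite{Le17}, and its barrier and duality steps reappear in later work on singular Abreu equations, such as \cite{KLWZ}.
\end{itemize}

\subsection{The main result}
We keep the labels of \cite{Le16} for the conditions on $G$:
\begin{itemize}
\item[(A1)] $G''(d)+(1-\frac1n)G'(d)/d\leq 0$ for all $d>0$;
\item[(B2)] $G(d)-dG'(d)\to\infty$ as $d\to\infty$;
\item[(A3)] $d^{1-1/n}G'(d)\to\infty$ as $d\to 0$.
\end{itemize}
The result to be proved is \cite[Theorem 1.1]{Le16}, in its full generality.

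\begin{thm}\label{main}
Let $p>n\geq 2$, let $G$ satisfy (A1), (B2) and (A3), and let $\Omega\subset\R^n$ be a bounded, uniformly convex domain with $C^{3,1}$ boundary. For all $f\in L^p(\Omega)$, $\varphi\in W^{4,p}(\Omega)$ and $\psi\in W^{2,p}(\Omega)$ with $\inf_\Omega\psi>0$, the problem \eqref{eq}--\eqref{bc} has exactly one uniformly convex solution $u\in W^{4,p}(\Omega)$.
\end{thm}

The difficulty is to keep $w$ away from zero, that is, to bound $\det D^2u$ from above. We do this for the more general system
\begin{equation}\label{sys}
\det D^2u=h(w),\quad U^{ij}w_{ij}=f\quad\text{in }\Omega,\qquad u=\varphi,\quad w=\psi\quad\text{on }\p\Omega,
\end{equation}
in which $w$ is allowed to change sign. Later $h$ will be a truncation of $(G')^{-1}$.

\begin{thm}\label{key}
Let $p,\Omega,f,\varphi,\psi$ be as in Theorem \ref{main}, and put $m=\frac12\inf_\Omega\psi$. Let $h:\R\to(0,\infty)$ be smooth and nonincreasing. If a uniformly convex $u\in C^3(\ov\Omega)$ and $w\in W^{2,p}(\Omega)$ solve \eqref{sys}, then
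\begin{equation}\label{keyest}
\int_{\min w}^{m}h(t)\,dt\leq C_*,
\end{equation}
where $C_*$ depends only on $n$, $\diam\Omega$, $\|f\|_{L^n(\Omega)}$, $\osc_{\p\Omega}\varphi$, $m$, $h(m)$ and $h(2m)$.
\end{thm}

For $h=(G')^{-1}$, condition (B2) says exactly that $\int_0^m h=\infty$, so \eqref{keyest} is a positive lower bound for $w$. Condition (A3) supplies the upper bound for $w$. Two further facts come out of the proof.

\begin{rem}\label{rem-est}
The solution satisfies $\|u\|_{W^{4,p}(\Omega)}\leq C$, with $C$ depending only on $n$, $p$, $G$, $\Omega$, $\inf_\Omega\psi$ and the norms of $f,\varphi,\psi$. This recovers the a priori estimate \cite[Theorem 1.2]{Le16}.
\end{rem}

\begin{rem}\label{rem-A1}
Existence still holds if (A1) is weakened to the requirement that $G''<0$ and $G'(d)\to0$ as $d\to\infty$. This covers, for example, $G(d)=\log d+d^\theta$ with $1/n<\theta<1$, which violates (A1).
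\end{rem}

\subsection{On the proof of the determinant bound}
The argument in \cite{Le16} first bounds $u$ by refining a method of Chau and Weinkove. It constructs a convex and a concave comparison function, invokes the concavity of $\int G(\det D^2u)$, and expands the resulting boundary integrals in terms of the Gauss curvature of $\p\Omega$. An upper bound for $w$, a boundary H\"older estimate and a barrier then give a global gradient bound. Finally the Aleksandrov--Bakelman--Pucci estimate is applied to the Legendre dual equation on $Du(\Omega)$.

Our observation is that only the set $E=\{w<m\}$ matters, and that this set can be handled without any analysis on $\p\Omega$. There are three steps.
\begin{enumerate}
\item By Aleksandrov's maximum principle, $E$ stays a definite distance from $\p\Omega$.
\item Multiplying $U^{ij}w_{ij}=f$ by $(\max u-u)(2m-w)^+$ gives $\int_E\det D^2u\leq C\osc u$. This bounds $\osc u$, and hence, by convexity, $|Du|$ on $E$.
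\item Aleksandrov's maximum principle on $Du(E)$ gives \eqref{keyest}.
\end{enumerate}

The new ingredients are the factor $(2m-w)^+$, which removes all boundary terms, and the restriction of the dual estimate to $E$, which makes a global gradient bound unnecessary. Several other ideas are borrowed. Testing the equation against $u$ occurs in \cite{TW05}, and playing an $n$-th power against a linear term is the mechanism of \cite{CW}. The positivity of $w$ near $\p\Omega$ and the use of the maximum principle in the dual variables are ideas of \cite{Le16}; the dual equation goes back to \cite{TW00,Zh}. The upper bound for $w$ is obtained as in \cite{Le13,CW}. The fixed point map is a truncated form of the one in \cite{TW05,CW}, and the uniqueness proof follows \cite[Lemma 7.1]{TW08}.

Besides standard linear theory we quote two regularity theorems, Propositions \ref{MA} and \ref{LMA} below, on which \cite{Le16} also relies. Both assume two-sided bounds for $\det D^2u$, and neither is used in proving Theorem \ref{key}.

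\section{Proof of the main theorem}

Throughout, $p,\Omega,f,\varphi,\psi$ are as in Theorem \ref{main} and $m=\frac12\inf_\Omega\psi$. Since $p>n$, we have $W^{2,p}(\Omega)\subset C^1(\ov\Omega)$ and $W^{4,p}(\Omega)\subset C^3(\ov\Omega)$. For uniformly convex $u\in C^3(\ov\Omega)$ we write $d=\det D^2u$ and use the identities
\[
\p_iU^{ij}=0,\qquad U^{ij}u_{ij}=nd,\qquad \det U=d^{n-1}.
\]

Our tool is Aleksandrov's classical maximum principle, with the distance to the boundary retained (compare \cite[Theorem 9.1]{GT} and \cite[Theorem 1.4.2]{Gu}). We recall its proof.

\begin{lem}\label{ABP}
Let $B\subset\R^n$ be bounded, open and convex, and let $O\subset B$ be open. Suppose that $\zeta\in C(\ov O)\cap W^{2,p}_{\rm loc}(O)$ satisfies $\zeta\leq0$ on $\p O$ and $a^{ij}\zeta_{ij}=g$ a.e.\ in $O$, where $A=(a^{ij})$ is measurable, symmetric and positive definite. Then
\[
\zeta^+(x)^n\leq C_n(\diam B)^{n-1}\dist(x,\p B)\int_O\frac{|g|^n}{\det A}\qquad\text{for all }x\in O.
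\]
\end{lem}

\begin{proof}
Assume $s=\zeta(x)>0$. Let $r=\dist(x,\p B)$, and let $x+re$ be a nearest point of $\p B$. By convexity, $e\cdot(y-x)\leq r$ for $y\in\ov B$. Consider the cylinder of slopes
\[
Z=\Big\{-te+\xi':\ 0<t<\frac{s}{2r},\ \ \xi'\perp e,\ \ |\xi'|<\frac{s}{2\diam B}\Big\}.
\]
For $\xi\in Z$, the function $y\mapsto\zeta(y)-\xi\cdot(y-x)$ equals $s$ at $x$ and is less than $s$ on $\p O$, so it has an interior maximum. Hence $Z\subset D\zeta(\Gamma)$, where $\Gamma\subset O$ is the set of points at which the tangent plane lies above the graph of $\zeta$. Almost everywhere on $\Gamma$ we have $D^2\zeta\leq0$, and so $\det A\,|\det D^2\zeta|\leq(|g|/n)^n$ by the arithmetic--geometric mean inequality. The area formula, valid for $W^{1,p}_{\rm loc}$ maps with $p>n$ \cite{MM}, now gives
\[
\frac{c_ns^n}{r(\diam B)^{n-1}}=|Z|\leq\int_\Gamma|\det D^2\zeta|\leq\int_O\frac{|g|^n}{n^n\det A}.\qedhere
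\]
\end{proof}

In the next two lemmas and in the proof of Theorem \ref{key}, $(u,w)$ is as in that theorem, and $C,\delta$ are positive constants depending only on the quantities listed there. Set
\[
v=(2m-w)^+,\qquad E=\{x\in\Omega: w(x)<m\}=\{v>m\}.
\]
The function $v$ is Lipschitz and vanishes on $\p\Omega$.

\begin{lem}\label{inside}
We have $v\leq C$ in $\Omega$, and $\dist(x,\p\Omega)\geq\delta$ for all $x\in E$.
\end{lem}

\begin{proof}
On $O=\{w<2m\}$ we have $\det U=h(w)^{n-1}\geq h(2m)^{n-1}$. Lemma \ref{ABP} with $B=\Omega$, $A=U$ and $\zeta=2m-w$ gives $v\leq C\dist(\cdot,\p\Omega)^{1/n}$. Both claims follow.
\end{proof}

The following lemma is the heart of the proof.

\begin{lem}\label{osc}
We have $\osc_\Omega u\leq C$, and $|Du|\leq C$ on $E$.
\end{lem}

\begin{proof}
Let $K=\max_{\ov\Omega}u=\max_{\p\Omega}\varphi$ and $M=\osc_\Omega u$, so that $0\leq K-u\leq M$. Multiply $\p_i(U^{ij}w_j)=f$ by $(K-u)v$ and integrate by parts. Since $Dw=-Dv$ on $\{v>0\}$,
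\begin{equation}\label{identity}
\begin{split}
\int_\Omega(K-u)vf&=\int_\Omega(K-u)U^{ij}v_iv_j-\frac12\int_\Omega U^{ij}u_i\,(v^2)_j\\
&=\int_\Omega(K-u)U^{ij}v_iv_j+\frac n2\int_\Omega v^2d.
\end{split}
\end{equation}
The first term on the last line is nonnegative. As $v\leq C$ in $\Omega$ and $v>m$ on $E$, we obtain $\int_Ed\leq CM$. Outside $E$ we have $d=h(w)\leq h(m)$. Therefore $\int_\Omega d\leq C(1+M)$.

Now apply Lemma \ref{ABP} with $O=B=\Omega$, $\zeta=\min_{\p\Omega}\varphi-u$, $A=(D^2u)^{-1}$ and $g=-n$. It gives
\[
(M-\osc_{\p\Omega}\varphi)^n\leq C\int_\Omega d\leq C(1+M).
\]
Since $n\geq2$, it follows that $M\leq C$. By convexity and Lemma \ref{inside}, $|Du|\leq M/\delta$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
We may assume that $E$ is nonempty. The map $y=Du(x)$ is a $C^2$ diffeomorphism of $\Omega$ onto its image, and $\ov E\subset\Omega$. By Lemma \ref{osc}, the open set $E^*=Du(E)$ lies in a ball $B$ of radius $C$. Define
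\[
z(y)=\int_{w(x)}^mh(t)\,dt,\qquad y=Du(x).
\]
Then $z\in C(\ov{E^*})\cap W^{2,p}_{\rm loc}(E^*)$ and $z=0$ on $\p E^*$. By the chain rule, $D^2u\,D_yz=-h(w)Dw=-d\,Dw$, that is,
\[
z_{y_i}=-U^{ij}w_j.
\]
Taking the divergence in $x$ gives $u_{ik}(x)\,z_{y_iy_k}(y)=-f(x)$. We apply Lemma \ref{ABP} on $O=E^*$ with $A(y)=D^2u(x)$. Since $dy=\det D^2u\,dx$,
\[
(\max z)^n\leq C\int_{E^*}\frac{|f(x)|^n}{\det D^2u(x)}\,dy=C\int_E|f|^n\,dx.
\]
This is \eqref{keyest}.
\end{proof}

To construct solutions we recall two regularity results. The first combines Aleksandrov's existence and uniqueness theorem \cite[Theorem 1.6.2]{Gu} with the global estimate of Trudinger and Wang.

\begin{prop}[{\cite[Theorem 1.1]{TW08}}]\label{MA}
Let $0<\beta<1$ and let $g\in C^\beta(\ov\Omega)$ satisfy $g\geq\lambda>0$. The problem $\det D^2u=g$ in $\Omega$, $u=\varphi$ on $\p\Omega$ has a unique convex solution. Its $C^{2,\beta}(\ov\Omega)$ norm is bounded in terms of $n$, $\beta$, $\lambda$, $\Omega$, $\|g\|_{C^\beta(\ov\Omega)}$ and $\|\varphi\|_{C^3(\ov\Omega)}$.
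\end{prop}

The second is Le's global form of the H\"older estimate of Caffarelli and Guti\'errez \cite{CG}.

\begin{prop}[{\cite[Theorem 1.4 and its proof]{Le13}}]\label{LMA}
Let $u\in C^2(\ov\Omega)$ be convex, with $0<\lambda\leq\det D^2u\leq\Lambda$ in $\Omega$ and $u=\varphi$ on $\p\Omega$. If $w\in W^{2,p}(\Omega)$ solves $U^{ij}w_{ij}=f$ in $\Omega$ and $w=\psi$ on $\p\Omega$, then $\|w\|_{C^\beta(\ov\Omega)}\leq R$. Here $\beta\in(0,1)$ and $R$ depend only on $n$, $\lambda$, $\Lambda$, $\Omega$, $\|\varphi\|_{C^3(\ov\Omega)}$, $\|\psi\|_{C^1(\ov\Omega)}$ and $\|f\|_{L^n(\Omega)}$.
\end{prop}

When $h$ lies between two positive constants, these results solve \eqref{sys} directly.

\begin{lem}\label{trunc}
If $h:\R\to[\lambda,\Lambda]\subset(0,\infty)$ is smooth, then \eqref{sys} has a solution with $u\in W^{4,p}(\Omega)$ uniformly convex and $w\in W^{2,p}(\Omega)$.
\end{lem}

\begin{proof}
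Take $\beta,R$ from Proposition \ref{LMA}. The set $\mathcal K=\{q:\|q\|_{C^\beta(\ov\Omega)}\leq R\}$ is convex and compact in $C(\ov\Omega)$. Given $q\in\mathcal K$, let $u\in C^{2,\beta}(\ov\Omega)$ be the convex solution of $\det D^2u=h(q)$ with boundary values $\varphi$. The matrix $U$ is continuous and positive definite on $\ov\Omega$. By \cite[Theorem 9.15]{GT}, there is a unique $w\in W^{2,p}(\Omega)$ with $U^{ij}w_{ij}=f$ and boundary values $\psi$. By Proposition \ref{LMA}, $w\in\mathcal K$.

The map $q\mapsto w$ is continuous. Indeed, if $q_k\to q$ uniformly in $\mathcal K$, the bound and the uniqueness in Proposition \ref{MA} give $u_k\to u$ in $C^2(\ov\Omega)$. Then
\[
U_k^{ij}(w_k-w)_{ij}=(U^{ij}-U_k^{ij})w_{ij}\to0\quad\text{in }L^n(\Omega),
\]
and $w_k\to w$ uniformly by Lemma \ref{ABP}. Schauder's theorem provides a fixed point, which solves \eqref{sys}.

That $u\in W^{4,p}(\Omega)$ is routine linear theory, which we recall. Put $g=h(w)\in W^{2,p}(\Omega)$ and $\gamma=1-n/p$. Since $g\in C^{1,\gamma}(\ov\Omega)$ and $\varphi\in C^{3,\gamma}(\ov\Omega)$, the Schauder estimates for difference quotients give $u\in C^3(\ov\Omega)$. (At the boundary one flattens $\p\Omega$, takes tangential quotients, and recovers the double normal derivative from the equation.) Let $T$ be any $C^{2,1}$ vector field on $\ov\Omega$ tangent to $\p\Omega$, and let $\eta=u-\varphi$. Then $T^k\eta_k$ vanishes on $\p\Omega$ and
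\[
U^{ij}(T^k\eta_k)_{ij}=T^k(g_k-U^{ij}\varphi_{ijk})+2U^{ij}T^k_i\eta_{jk}+U^{ij}T^k_{ij}\eta_k\in W^{1,p}(\Omega).
\]
As $U\in C^1(\ov\Omega)$, we get $T^k\eta_k\in W^{3,p}(\Omega)$ from \cite[Theorem 9.19]{GT}. Hence $u\in W^{4,p}_{\rm loc}(\Omega)$ and $T^ku_{ijkl}\in L^p(\Omega)$. Near $\p\Omega$ only the purely normal fourth derivative remains. It lies in $L^p$ because $U^{ij}u_{ijkl}=g_{kl}-(\p_lU^{ij})u_{ijk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} By (A1), $G''<0$ and $d^{1-1/n}G'(d)$ is nonincreasing, so $G'(d)\to0$ as $d\to\infty$. By (A3), $G'(d)\to\infty$ as $d\to0$. Thus $\Theta=(G')^{-1}$ is a smooth decreasing bijection of $(0,\infty)$. Since $\frac{d}{dt}\big[G(\Theta(t))-t\Theta(t)\big]=-\Theta(t)$, conditions (B2) and (A3) become
\begin{equation}\label{Theta}
\int_0^m\Theta(t)\,dt=\infty,\qquad \Theta(t)^{\frac1n-1}=o(t)\quad\text{as }t\to\infty.
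\end{equation}

For $0<a<m$ and $b>2m$, choose a smooth nondecreasing $\chi:\R\to[a/2,2b]$ that is the identity on $[a,b]$. Let $(u,w)$ be the solution given by Lemma \ref{trunc} for $h=\Theta\circ\chi$.

Because $h(m)=\Theta(m)$ and $h(2m)=\Theta(2m)$, the constant $C_*$ of Theorem \ref{key} is independent of $a$ and $b$. By \eqref{Theta} we can fix $a$ with $\int_a^m\Theta>C_*$, and then \eqref{keyest} forces $w>a$. Next, $\det U\geq\Theta(2b)^{n-1}$, so Lemma \ref{ABP} gives
\[
w\leq\max_{\p\Omega}\psi+C_n(\diam\Omega)\,\|f\|_{L^n(\Omega)}\,\Theta(2b)^{\frac1n-1}.
\]
By \eqref{Theta} we can fix $b$ so large that the right-hand side is at most $b$. Then $a\leq w\leq b$, so $\det D^2u=\Theta(w)$, and $u$ solves \eqref{eq}--\eqref{bc}.

\smallskip
\emph{Uniqueness.} Let $u_0,u_1$ be two solutions. Put $\eta=u_1-u_0$ and $A_k=w_kU_k$ for $k=0,1$. By (A1), the increasing function $s\mapsto G(s^n)$ is concave. Since $\det^{1/n}$ is concave on positive definite matrices, so is $N\mapsto G(\det N)$, and its gradient at $D^2u_k$ is $A_k$. Hence
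\begin{equation}\label{mono}
(A_0^{ij}-A_1^{ij})\eta_{ij}\geq0.
\end{equation}
Equality at a point means that the tangent plane at $D^2u_0$ also touches the graph of this function at $D^2u_1$, and then $A_0=A_1$ at that point.

Let $\nu$ be the outer unit normal and $U_k^{\nu\nu}=U_k^{ij}\nu_i\nu_j$. On $\p\Omega$ we have $\eta=0$ and $D\eta=\eta_\nu\nu$. Integrating by parts twice, we find that the two terms $\int_\Omega f\eta$ cancel, leaving
\[
\int_\Omega(A_0^{ij}-A_1^{ij})\eta_{ij}=\int_{\p\Omega}\psi\,(U_0^{\nu\nu}-U_1^{\nu\nu})\,\eta_\nu.
\]
Here $U_k^{\nu\nu}$ is the determinant of the tangential block of $D^2u_k$. The block for $u_1$ equals that for $u_0$ plus $\eta_\nu$ times the second fundamental form of $\p\Omega$, which is positive definite. So the boundary integrand is nonpositive, and equality holds everywhere in \eqref{mono}.

Thus $U_0=\sigma U_1$ with $\sigma=w_1/w_0$. Taking the divergence gives $U_1D\sigma=0$, so $\sigma$ is constant, and $\sigma=1$ by \eqref{bc}. Therefore $w_0=w_1$ and $U_0=U_1$, whence $D^2\eta=0$. As $\eta=0$ on $\p\Omega$, we conclude that $\eta\equiv0$.
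\end{proof}

\section{Proofs of the Remarks}

\begin{proof}[Proof of Remark \ref{rem-est}]
The numbers $a$ and $b$ chosen above depend only on the quantities listed in the remark, and $\Theta(b)\leq\det D^2u\leq\Theta(a)$. Proposition \ref{LMA} bounds $w$ in $C^\beta(\ov\Omega)$, and Proposition \ref{MA} then bounds $u$ in $C^{2,\beta}(\ov\Omega)$. This controls the ellipticity constants and the modulus of continuity of $U$. By \cite[Theorem 9.13]{GT}, $w$, and with it $\Theta(w)$, is bounded in $W^{2,p}(\Omega)$. The linear estimates used at the end of the proof of Lemma \ref{trunc} now bound $u$ in $W^{4,p}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem-A1}]
The existence proof used (A1) only to show that $G''<0$ and $G'(d)\to0$ as $d\to\infty$. Both properties hold for $G(d)=\log d+d^\theta$ with $1/n<\theta<1$, and for this function
\[
G(d)-dG'(d)=\log d-1+(1-\theta)d^\theta,\qquad d^{1-1/n}G'(d)=d^{-1/n}+\theta d^{\theta-1/n}.
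\]
Thus (B2) and (A3) hold. The last expression tends to infinity as $d\to\infty$, so it is not nonincreasing and (A1) fails.
\end{proof}

\end{document}
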